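\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\Sax}{S_{\mathrm{axis}}}
\newcommand{\Soff}{S_{\mathrm{off}}}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of a One-Level Density Formula]{A Short Proof of the One-Level Density Formula for a Symplectic Family of Hecke L-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Waxman's unconditional formula, including its lower order term, for the one-level density of the Hecke $L$-functions attached to the angular characters of $\Z[i]$. We sort the ideals in the explicit formula according to whether they have a generator on the real axis. Those that do not are controlled by the square of a harmonic sum. Those that do are evaluated from the Laurent expansion of one Dirichlet series at one point, without the prime number theorem or a zero-free region. The argument allows the Fourier transform of the test function to be supported in the closed interval $[-1,1]$, and it saves a further logarithm in the error term.
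\end{abstract}
\maketitle

\section{Introduction}

\subsection{One-Level Densities and Angular Characters}
According to Katz and Sarnak \cite{KS}, the zeros near the central point in a family of $L$-functions should be distributed like the eigenvalues near $1$ in a classical compact group. This prediction concerns only the main term. The arithmetic of the family appears in the terms of lower order.

The family considered here comes from the Gaussian integers. For a nonzero ideal $\A=\langle z\rangle$ of $\Z[i]$ and an integer $k\geq 1$, put $N(\A):=|z|^2$ and
\[
\Xi_k(\A):=\left(\frac{z}{\overline z}\right)^{2k},\qquad
L_k(s):=\sum_{\A}\frac{\Xi_k(\A)}{N(\A)^s}\qquad(\operatorname{Re}s>1).
\]
Write the non-trivial zeros of $L_k$, with multiplicity, as $\frac12+i\gamma_k$. We do not assume that the $\gamma_k$ are real. Let $f(x)=\int_\R\widehat f(u)e^{2\pi iux}\,du$, where $\widehat f$ is even, smooth and compactly supported. For an integer $K\geq2$ set $M:=\log K$. The \textbf{averaged one-level density} of $\mathcal F(K):=\{L_k:1\leq k\leq K\}$ is
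\[
D_1(\mathcal F(K);f):=\frac1K\sum_{k=1}^K\sum_{\gamma_k}f\left(\frac{M\gamma_k}{\pi}\right).
\]

Waxman \cite{Wa} computed this density up to $O(M^{-2})$ when $\operatorname{supp}\widehat f\subset(-1,1)$, and found the symplectic main term $\widehat f(0)-f(0)/2$. Holm \cite{Ho} carried Waxman's method over to the other imaginary quadratic fields of class number one. David, Devin and Waxman \cite{DDW} treated more general families attached to the curves $y^2=x^3-dx$. Scaling the zeros of each $L$-function by its own conductor, they obtained lower order terms of every order for the same support.

\subsection{Main Results}
Let $\gamma_0$ be Euler's constant, let $\eta(i)=e^{-\pi/12}\prod_{n\geq1}(1-e^{-2\pi n})$ be the value of the Dedekind eta function at $i$, and set
\begin{equation}\label{d}
d:=3\log2-1-\log\pi+4\log\eta(i)-2\sum_{p\equiv3(4)}\frac{\log p}{p^2-1}.
\end{equation}
Throughout, $K\to\infty$, and implied constants depend at most on $f$.

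\begin{theorem}\label{main}
If $\operatorname{supp}\widehat f\subseteq[-1,1]$, then
\[
D_1(\mathcal F(K);f)=\widehat f(0)-\frac{f(0)}2+d\cdot\frac{\widehat f(0)}M+O\left(\frac1{M^3}\right).
\]
\end{theorem}

In \cite{Wa} the coefficient of $\widehat f(0)/M$ is written as
\begin{equation}\label{c}
c:=d-c_1-\gamma_0,\qquad c_1:=1+\int_1^\infty\frac{\psi(t)-t}{t^2}\,dt,
\end{equation}
where $\psi$ is Chebyshev's function. It is classical that $c_1=-\gamma_0$, so Theorem \ref{main} contains the main theorem of that paper.

\begin{corollary}[{\cite[Theorem 1.2]{Wa}}]\label{waxman}
If $\operatorname{supp}\widehat f\subset[-\alpha,\alpha]$ with $\alpha<1$, then
\[
D_1(\mathcal F(K);f)=\widehat f(0)-\frac{f(0)}2+c\cdot\frac{\widehat f(0)}M+O\left(\frac1{M^2}\right).
\]
\end{corollary}

Our contribution is the proof; the small gains in the support and the error term are by-products. Both \cite{Wa} and \cite{DDW} treat ramified, inert and split primes separately. In \cite{Wa}, the first two kinds are rearranged into three terms suggested by the Ratios Conjecture. One of these is evaluated by the prime number theorem with its classical error term, and another by integrating the logarithmic derivative of a Dirichlet $L$-function along $\operatorname{Re}s=1$. The split primes are bounded by means of a repulsion lemma from \cite{RW} and a comparison with an integral over annular sectors.

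We replace all of these steps by two observations.
\begin{itemize}
\item[$i)$] If $\A=\langle a+bi\rangle$ with $a,b\geq1$, then $|1-\Xi_1(\A)|=4ab/N(\A)$. The bound for the sum over such ideals therefore factors into two harmonic sums.
\item[$ii)$] The remaining ideals $\langle n\rangle$ give a single Dirichlet series with \emph{non-negative} coefficients. On the vertical line at distance $1/M$ to the right of its pole, the series is bounded by its value at the real point. Hence only its behavior near the pole matters.
\end{itemize}

Both have precedents. In computing moments of these $L$-functions, Gao \cite[\S3]{Ga} also separates the ideals $\langle n\rangle$ from the rest, and bounds the geometric series of \cite{Wa} in terms of a coordinate of the generator; $i)$ is a variant of that bound. In $ii)$ we borrow a device from sieve theory, used by Green and Tao \cite[Appendix D]{GT}: a smooth cutoff lets one work just to the right of the pole of $\zeta$, with no zero-free region. We use the explicit formula, Stirling's formula and Kronecker's limit formula for the same purposes as \cite{Wa}. No result of \cite{DDW,Ga,GT,Ho,RW,Wa} is assumed.

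Section 2 states the classical facts we need and splits the density into three terms. Section 3 computes these terms, and Section 4 adds them up.

\section{Hecke Characters}

Let $\Lambda(\A):=\log N(\p)$ if $\A$ is a positive power of a prime ideal $\p$, and $\Lambda(\A):=0$ otherwise. By Hecke's theorem \cite[Theorem 3.8]{IK}, the function $\pi^{-s}\Gamma(s+2k)L_k(s)$ is entire and invariant under $s\mapsto1-s$. Here $L_k$ is self-dual because $\Xi_k(\overline\A)=\overline{\Xi_k(\A)}$. The explicit formula \cite[\S5.5]{IK} then states that, for even $g\in C_c^\infty(\R)$ and $h(t):=\int_\R g(u)e^{itu}\,du$,
\begin{align*}
\sum_{\gamma_k}h(\gamma_k)&=\frac1\pi\int_\R h(t)\left(\frac{\Gamma'}{\Gamma}\Big(2k+\frac12+it\Big)-\log\pi\right)dt\\
&\qquad-2\sum_\A\frac{\Lambda(\A)\Xi_k(\A)}{\sqrt{N(\A)}}\,g(\log N(\A)).
\end{align*}

Take $g(u)=\frac1{2M}\widehat f\big(\frac u{2M}\big)$, so that $h(t)=f(Mt/\pi)$, and average over $k$. Each nonzero ideal has exactly one generator $z=a+bi$ with $a\geq1$ and $b\geq0$, and $\Xi_k(\langle z\rangle)=1$ when $b=0$. Separating $b=0$ from $b\geq1$ gives
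\begin{equation}\label{split}
D_1(\mathcal F(K);f)=W_f-\Soff-\Sax,
\end{equation}
where
\begin{align*}
W_f&:=\frac1{KM}\sum_{k=1}^K\int_\R f(x)\left(\frac{\Gamma'}{\Gamma}\Big(2k+\frac12+\frac{\pi ix}M\Big)-\log\pi\right)dx,\\
\Soff&:=\frac1{KM}\sum_{\substack{z=a+bi\\ a,b\geq1}}\frac{\Lambda(\langle z\rangle)}{|z|}\,\widehat f\left(\frac{\log|z|}M\right)\sum_{k=1}^K\left(\frac z{\overline z}\right)^{2k},\\
\Sax&:=\frac1M\sum_{n=1}^\infty\frac{\Lambda(\langle n\rangle)}n\,\widehat f\left(\frac{\log n}M\right).
\end{align*}

We also need two Laurent expansions at $s=0$:
\begin{align}
\zeta(1+s)&=\frac1s\Big(1+\gamma_0s+\cdots\Big),\label{zeta}\\
\zeta_{\Q(i)}(1+s)&=\frac\pi{4s}\Big(1+2\big(\gamma_0-\log2-2\log\eta(i)\big)s+\cdots\Big).\label{kronecker}
\end{align}
Here $\zeta_{\Q(i)}(s):=\sum_\A N(\A)^{-s}$, and \eqref{kronecker} is Kronecker's first limit formula \cite[Ch. 20]{La} at the point $i$.

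\section{Explicit Computations}

From now on $\operatorname{supp}\widehat f\subseteq[-1,1]$.

\subsection{Computing $W_f$}

\begin{lemma}\label{gamma}
We have
\[
W_f=\widehat f(0)+(\log2-1-\log\pi)\frac{\widehat f(0)}M+O\left(\frac1K\right).
\]
\end{lemma}

\begin{proof}
For $\operatorname{Re}s\geq2k$ we have $\frac{\Gamma'}\Gamma(s)=\log s+O(1/k)$ by Stirling's formula, and $|\log s-\log2k|\leq|s-2k|/(2k)$. So the $k$th integral in $W_f$ equals $\widehat f(0)\log(2k/\pi)+O(1/k)$. Now sum over $k$, using $\log K!=KM-K+O(M)$.
\end{proof}

\subsection{Bounding $\Soff$}

\begin{lemma}\label{off}
We have $\Soff\ll M^{-3}$.
\end{lemma}

\begin{proof}
For $z=a+bi$ with $a,b\geq1$ we have $z^2-\overline z^2=4abi$, and so
\[
\left|\sum_{k=1}^K\left(\frac z{\overline z}\right)^{2k}\right|\leq\frac2{|1-z^2/\overline z^2|}=\frac{|z|^2}{2ab}.
\]
Only those $z$ with $|z|=K^u$, $0\leq u\leq1$, contribute, and for them $\Lambda(\langle z\rangle)\leq2M$. Therefore
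\[
|\Soff|\leq\bigg(\sum_{1\leq a,b\leq K}\frac1{ab}\bigg)\max_{0\leq u\leq1}K^{u-1}|\widehat f(u)|.
\]
The double sum is at most $(1+M)^2$. Since $\widehat f$ is smooth and vanishes on $[1,\infty)$, Taylor's theorem gives $\widehat f(u)\ll(1-u)^5$ on $[0,1]$. As $K^{u-1}(1-u)^5=e^{-M(1-u)}(1-u)^5\leq5!\,M^{-5}$, the maximum is $O(M^{-5})$.
\end{proof}

\subsection{Computing $\Sax$}

\begin{lemma}\label{axis}
We have
\[
\Sax=\frac{f(0)}2+\beta\cdot\frac{\widehat f(0)}M+O\left(\frac1{M^3}\right),
\]
where
\[
\beta:=-2\log2-4\log\eta(i)+2\sum_{p\equiv3(4)}\frac{\log p}{p^2-1}.
\]
\end{lemma}

\begin{proof}
The ideal $\langle n\rangle$ is a prime power exactly when $n$ is a power of $2$ or of a prime $p\equiv3\ (4)$. Thus, for $\operatorname{Re}s>0$,
\begin{align*}
B(s):=\sum_{n=1}^\infty\frac{\Lambda(\langle n\rangle)}{n^{1+s}}
&=\frac{\log2}{2^{1+s}-1}+\sum_{p\equiv3(4)}\frac{2\log p}{p^{1+s}-1}\\
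&=-2\frac{\zeta'}\zeta(1+s)+\frac{\zeta_{\Q(i)}'}{\zeta_{\Q(i)}}(1+s)+\sum_{p\equiv3(4)}\frac{2\log p}{p^{2+2s}-1}.
\end{align*}
To check the last line, note that its first term counts $\log p/(p^{1+s}-1)$ twice for each $p$. The second term removes one copy for each prime ideal of norm $p$, and the third cancels the contribution of the prime ideals of norm $p^2$ to the second. The third term is holomorphic for $\operatorname{Re}s>-\frac12$. Hence \eqref{zeta} and \eqref{kronecker} give absolute constants $\beta'$ and $\delta>0$ such that
\begin{equation}\label{local}
B(s)=\frac1s+\beta+\beta's+O(|s|^2)\qquad(\operatorname{Re}s>0,\ |s|\leq\delta).
\end{equation}

We claim that for $M\geq1/\delta$, uniformly on the whole line $\operatorname{Re}w=1$,
\begin{equation}\label{global}
\frac1MB\left(\frac wM\right)=\frac1w+\frac\beta M+\frac{\beta'w}{M^2}+O\left(\frac{|w|^3}{M^3}\right).
\end{equation}
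For $|w|\leq\delta M$ this follows from \eqref{local}, as $|w|\geq1$. For $|w|>\delta M$ the error term absorbs every other term. Indeed, the three explicit terms on the right are $O(|w|/M)$, and since $B$ has non-negative coefficients, \eqref{local} gives $|B(w/M)|\leq B(1/M)\ll M$.

Now put $F(w):=\int_\R\widehat f(u)e^{wu}\,du$. As $e^u\widehat f(u)$ is smooth and compactly supported, $F$ decays faster than any power of $|w|$ on the line $\operatorname{Re}w=1$. Fourier inversion along this line gives
\begin{equation}\label{inversion}
\widehat f(u)=\frac1{2\pi i}\int_{(1)}F(w)e^{-wu}\,dw.
\end{equation}
Insert \eqref{inversion} into $\Sax$, interchange sum and integral by absolute convergence, and apply \eqref{global}:
\begin{align*}
\Sax&=\frac1{2\pi i}\int_{(1)}F(w)\,\frac1MB\left(\frac wM\right)dw\\
&=\frac1{2\pi i}\int_{(1)}F(w)\left(\frac1w+\frac\beta M+\frac{\beta'w}{M^2}\right)dw+O\left(\frac1{M^3}\right)\\
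&=\int_0^\infty\widehat f(u)\,du+\frac\beta M\widehat f(0)-\frac{\beta'}{M^2}\widehat f\,'(0)+O\left(\frac1{M^3}\right).
\end{align*}
The three terms in the last line come from integrating \eqref{inversion} over $u\geq0$, evaluating it at $u=0$, and differentiating it at $u=0$. Because $\widehat f$ is even, the first is $f(0)/2$ and the third is zero.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{waxman}}

\begin{proof}[Proof of Theorem \ref{main}]
Insert Lemmas \ref{gamma}, \ref{off} and \ref{axis} into \eqref{split}. The coefficient of $\widehat f(0)/M$ is $\log2-1-\log\pi-\beta$, which equals $d$ by \eqref{d}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{waxman}]
We need only check that $c_1=-\gamma_0$. For small $s>0$, partial summation and \eqref{zeta} give
\[
\int_1^\infty\frac{\psi(t)-t}{t^{2+s}}\,dt=-\frac1{1+s}\cdot\frac{\zeta'}\zeta(1+s)-\frac1s=-1-\gamma_0+O(s).
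\]
The definition \eqref{c} presupposes the classical fact that this integral converges at $s=0$. By Abel's theorem its value there is $-1-\gamma_0$. Hence $c=d$.
\end{proof}

The convergence just mentioned follows from the prime number theorem with its classical error term. It is needed only to give meaning to the form \eqref{c} of the constant, and plays no part in Theorem \ref{main}.

\end{document}
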